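# A local snapshot of a stochastic wave with multiplicative noise determines its whole past

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic wave equation in spatial dimensions two and three, with or without damping, driven by a multiplicative Gaussian noise with Riesz covariance. We prove that the restriction of the solution to one time and to an arbitrarily small ball determines the solution in the entire backward cone of that ball. The diffusion coefficient may be any Lipschitz function whose square is $\mathcal C^1$ with countably many critical points, for instance any non-constant affine function. If it does not vanish, the snapshot generates the same $\sigma$-field as the noise in the cone. It follows that the laws issued from distinct initial conditions are mutually singular at all times, so that the strong Feller property fails, and that the solution is a germ Markov field. The theorem is false for additive noise.

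**Keywords:** germ Markov property; light ray transform; singularity of laws; stochastic wave equation; strong Feller property

## 1. Introduction

Delgado-Vences and Sanz-Solé [9, 10] described the topological support of the law of a stochastic wave in dimension three. This paper turns from the supports to the laws themselves. We consider the equation

$$\Big(\frac{\partial^2}{\partial t^2}+2\alpha\frac{\partial}{\partial t}-\Delta\Big)u=\sigma(u)\dot M+b(u),\qquad u(0,\cdot)=u_0,\quad \frac{\partial}{\partial t}u(0,\cdot)=u_1, \tag{1.1}$$

for $t>0$ and $x\in\mathbb R^k$, where $k\in\{2,3\}$ and $\alpha\ge0$. The equation of [10] is the case $k=3$, $\alpha=0$. The noise is centred Gaussian, with

$$\mathbb E\big(\dot M(t,x)\dot M(s,y)\big)=\delta_0(t-s)|x-y|^{-\beta},\qquad \beta\in(0,2).$$

Its spatial covariance defines the Hilbert norm

$$\|g\|_{\mathcal H}^2=\iint \frac{g(y)\overline{g(y')}}{|y-y'|^{\beta}}\,dy\,dy'=\frac{c_\beta}{(2\pi)^k}\int|\mathcal Fg(\eta)|^2|\eta|^{\beta-k}\,d\eta, \tag{1.2}$$

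where $\mathcal Fg(\eta)=\int e^{-i\eta\cdot y}g(y)\,dy$. Throughout, $\gamma=(2-\beta)/2$.

Let $G$ be the fundamental solution of the undamped wave equation, so that $\mathcal FG(t)(\eta)=\sin(t|\eta|)/|\eta|$. An adapted random field $u$ solves (1.1) if $v=e^{\alpha t}u$ satisfies

$$v(t,x)=X^0(t,x)+\int_0^t\!\!\int G(t-s,x-y)Z(s,y)\,M(ds,dy)+\int_0^t[G(t-s)\star B(s)](x)\,ds. \tag{1.3}$$

Here the stochastic integral is that of [5, 6], and

$$Z=e^{\alpha s}\sigma(u),\qquad B=e^{\alpha s}\big(b(u)+\alpha^2u\big),\qquad X^0(t)=G(t)\star(u_1+\alpha u_0)+\frac{d}{dt}G(t)\star u_0 .$$

We make two assumptions.

**(h1)** The functions $\sigma$ and $b$ are Lipschitz continuous, $\varphi:=\sigma^2$ is of class $\mathcal C^1$, and the set $\{\varphi'=0\}$ is at most countable.

**(h2)** The free wave $X^0$ is locally Hölder continuous on $[0,\infty)\times\mathbb R^k$. For every ball $K$ and every $T>0$, there is a constant $C$ such that
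$$\|X^0(t,\cdot+h)-X^0(t,\cdot)\|_{L^2(K)}\le C|h|^\gamma,\qquad t\le T,\ |h|\le1 .$$

Condition (h1) allows every non-constant real-analytic Lipschitz function $\sigma$. In particular, it covers the non-constant affine coefficients of [10] and the hyperbolic Anderson model. Condition (h2) holds if $u_0\in\mathcal C^2$ and $u_1\in\mathcal C^1$. It also allows much rougher data, since $\gamma$ is the critical regularity exponent of the solution itself [7]. Under these assumptions, (1.3) has a unique solution, with continuous paths (Lemma 3.1).

For $T>0$ and an open ball $\mathcal O\subset\mathbb R^k$, the backward cone of $\{T\}\times\mathcal O$ is

$$D(T,\mathcal O)=\{(s,y):0<s<T,\ d(y,\mathcal O)<T-s\}.$$

By finite speed of propagation, $u(T,\cdot)|_{\mathcal O}$ depends only on what happens in this cone. Our main result says that it retains all of it.

**Theorem 1.1.** *Fix $k,\alpha,\beta$, and two sets of data $(\sigma,b,u_0,u_1)$ and $(\tilde\sigma,\tilde b,\tilde u_0,\tilde u_1)$ satisfying* (h1) *and* (h2). *Let $u$ and $\tilde u$ be continuous random fields on one probability space, distributed as the corresponding solutions of* (1.1), *with an arbitrary joint law. Fix $T>0$. Then, almost surely, for every open ball $\mathcal O$,*

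$$u(T,\cdot)=\tilde u(T,\cdot)\ \text{ on }\mathcal O\quad\Longrightarrow\quad u=\tilde u\ \text{ and }\ \sigma^2(u)=\tilde\sigma^2(\tilde u)\ \text{ on }D(T,\mathcal O).$$

The velocity at time $T$ is not observed, and the two fields need not share their noise or their coefficients. In the following consequences, all $\sigma$-fields are completed.

**Corollary 1.2.** *Assume* (h1) *and* (h2), *and fix $T>0$ and an open ball $\mathcal O$.*

(a) *The restrictions $u(T,\cdot)|_{\mathcal O}$ and $u|_{D(T,\mathcal O)}$ generate the same $\sigma$-field. If $\sigma$ does not vanish, this is also the $\sigma$-field generated by $\{M(\psi):\psi\in\mathcal C_c^\infty(D(T,\mathcal O))\}$.*

(b) *If two initial conditions differ, as pairs of distributions, on $\{y:d(y,\mathcal O)<T\}$, then the corresponding laws of $u(T,\cdot)|_{\mathcal O}$ are mutually singular. In particular, distinct initial conditions give mutually singular laws of $u(T,\cdot)$.*

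(c) *Let $U$ be an open set with compact closure in $(0,\infty)\times\mathbb R^k$. Let $\mathcal G(\partial U)$ be the intersection, over all open neighbourhoods $V$ of $\partial U$, of the $\sigma$-fields generated by $u|_V$. Then $u|_{\overline U}$ is $\mathcal G(\partial U)$-measurable. Hence $u$ has the germ Markov property with respect to $U$.*

The support theorems of [9, 10] were extended to general Lipschitz coefficients in [8]. One motivation given for them in [10] is the uniqueness of invariant measures. The classical argument, due to Doob and Khas'minskii, combines irreducibility with the strong Feller property to show that the transition probabilities are equivalent [4]. Corollary 1.2(b) shows that this argument cannot be completed for (1.1), however strong the damping and however non-degenerate the noise. The obstruction is invisible in finite dimensions: for smooth non-degenerate coefficients, the values of $u(T,\cdot)$ at finitely many points have a smooth joint density [13]. It is also caused by the multiplicative structure, since for additive noise the laws in (b) can be equivalent (Remark 2.4).

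The closest earlier result that we know concerns stochastic delay equations. There the quadratic variation of the current segment can reveal the preceding segment, and thus the initial condition; see Hairer, Mattingly and Scheutzow [12]. For hyperbolic equations with additive noise, a failure of the strong Feller property was observed by Tolomeo [19]. The germ Markov property has been studied for parabolic equations with additive noise [1, 16]. We are not aware of an earlier reconstruction theorem of the present type for a wave equation.

The proof has two stages. The high frequencies of the snapshot first reveal the integrals of $\sigma^2(u)$ along light rays. This stage adapts the frequency averaging used in inverse scattering for random potentials [3, 15], and the limits that appear are microlocal defect measures in the sense of [11, 18].

Ray integrals through a small ball do not determine a general function; see [14, 17] for the light ray transform. The second stage uses the roughness of $\sigma^2(u)$. By tilting the rays slightly, we recover the high-frequency waves carried by $\sigma^2(u)$ at each earlier time. By an elementary form of Bony's paralinearization [2], these are the waves carried by $u$, multiplied by $\varphi'(u)$. Their energy and their correlation with the snapshot give two identities at every point of every ray, and these identities determine $u$. The argument gives no stability estimate, and it does not apply when $k=1$.

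Section 2 derives Theorem 1.1 from a probabilistic statement, Theorem 2.1, and a deterministic one, Theorem 2.2. It then proves these two results and Corollary 1.2. The technical lemmas are collected in Section 3.

## 2. High frequencies and reconstruction of the past

Fix $T>0$. The letter $N$ runs over $1,2,4,\dots$, and $\omega$ stands for $\xi/|\xi|$ whenever a frequency $\xi$ is present. We set $\mathcal A_N=\{N\le|\xi|\le2N\}$ and

$$\langle F,F'\rangle_N=N^{2\gamma}\int_{\mathcal A_N}F(\xi)\overline{F'(\xi)}\,d\xi,\qquad \|F\|_N^2=\langle F,F\rangle_N .$$

An *amplitude* is a Borel function $a(\tau,x,\xi)$, defined for $|\tau|\le T$ and $|\xi|\ge1$, which vanishes for $x$ outside a bounded set and satisfies

$$\|a\|_\star:=\sup_{\tau,\xi}\|a(\tau,\cdot,\xi)\|_{\mathcal C^6}<\infty .$$

Amplitudes that do not depend on $\tau$ are denoted by $\chi$. For a continuous function $g$ on $[0,T]\times\mathbb R^k$, we define

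$$S[g;\chi](\xi)=\int g(T,x)\chi(x,\xi)e^{-i\xi\cdot x}\,dx,$$

$$R[g;a](\xi)=\int_{-T}^T\!\int g(T-|\tau|,x+\tau\omega)\,a(\tau,x,\xi)e^{-i\xi\cdot x}\,dx\,d\tau .$$

The first transform involves only the snapshot. The second follows light rays into the past. By *test amplitudes* we mean real functions $\chi\in\mathcal C_c^\infty(\mathbb R^k\times\mathbb S^{k-1})$ and $a\in\mathcal C_c^\infty((0,T)\times\mathbb R^k\times\mathbb S^{k-1})$, evaluated at $\omega=\xi/|\xi|$.

Let $\delta_{j,N}g(t,x)=g(t,x+e_j/N)-g(t,x)$, where $(e_j)$ is the canonical basis. For a ball $K$, set

$$[g]_{N,K}=N^\gamma\sum_{j=1}^k\|\delta_{j,N}g\|_{L^2([0,T]\times K)},\qquad [g]'_{N,K}=N^\gamma\sum_{j=1}^k\|\delta_{j,N}g(T,\cdot)\|_{L^2(K)} .$$

We denote by $\mathcal B$ the space of continuous $g$ for which both quantities are bounded in $N$, for every $K$. By (h2), $X^0\in\mathcal B$. By Lemma 3.2, if $g\in\mathcal B$, then

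$$\sup_N\|S[g;\chi]\|_N\le C\|\chi\|_\star,\qquad \sup_N\|R[g;a]\|_N\le C\|a\|_\star, \tag{2.1}$$

where $C$ depends on $g$ and on a ball containing the spatial supports of the amplitudes.

Given $\varphi$, $X^0$ and a continuous function $u$, we write

$$v=e^{\alpha t}u,\qquad w=v-X^0,\qquad f=e^{2\alpha t}\varphi(u),\qquad A(\tau,x,\omega)=\int_\tau^Tf(T-r,x+r\omega)\,dr,$$

and we set $\kappa=\frac{c_\beta}{4}\int_1^2\rho^{\beta-3}d\rho$. Let $\mathcal X$ be a finite subset of $\mathcal B$ containing $X^0$. We call $u$ *regular at time $T$ for $(\varphi,X^0,\mathcal X)$* if it has the following three properties.

**(R1)** $w\in\mathcal B$.

**(R2)** For all test amplitudes, as $N\to\infty$,

$$\|S[w;\chi]\|_N^2\to\kappa\int\chi^2(x,\omega)\big(A(0,x,\omega)+A(0,x,-\omega)\big)\,dx\,d\omega, \tag{2.2}$$

$$\langle R[w;a],S[w;\chi]\rangle_N\to\kappa\int a(\tau,x,\omega)\chi(x,\omega)A(\tau,x,\omega)\,d\tau\,dx\,d\omega, \tag{2.3}$$

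$$\|R[w;a]\|_N^2\to\kappa\int a(\tau,x,\omega)a(\tau',x,\omega)A(\tau\vee\tau',x,\omega)\,d\tau\,d\tau'\,dx\,d\omega. \tag{2.4}$$

**(R3)** For all $X\in\mathcal X$ and all test amplitudes,

$$\langle S[w;\chi],S[X;\chi']\rangle_N\to0,\qquad \langle R[w;a],R[X;a']\rangle_N\to0 .$$

Once (R1) holds, (2.1) shows that it suffices to verify (R2) and (R3) for a countable family of test amplitudes. Regularity is therefore a Borel property of the path.

**Theorem 2.1.** *Assume* (h1) *and* (h2), *and let $\mathcal X\ni X^0$ be a finite deterministic subset of $\mathcal B$. Almost surely, the solution of* (1.1) *is regular at time $T$ for $(\varphi,X^0,\mathcal X)$.*

**Theorem 2.2.** *Let $\varphi,\tilde\varphi\ge0$ be $\mathcal C^1$ functions with at most countably many critical points, and let $\mathcal X=\{X^0,\tilde X^0\}\subset\mathcal B$. Let $u$ and $\tilde u$ be regular at time $T$ for $(\varphi,X^0,\mathcal X)$ and $(\tilde\varphi,\tilde X^0,\mathcal X)$, respectively. If $u(T,\cdot)=\tilde u(T,\cdot)$ on an open ball $\mathcal O$, then $u=\tilde u$ and $\varphi(u)=\tilde\varphi(\tilde u)$ on*

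$$\Sigma(T,\mathcal O)=\{(T-\tau,x+\tau\omega):0\le\tau\le T,\ x\in\mathcal O,\ \omega\in\mathbb S^{k-1}\}.$$

We first show how these two results give the main theorem.

**Proof of Theorem 1.1.** By Theorem 2.1, with $\mathcal X=\{X^0,\tilde X^0\}$, both fields are almost surely regular at time $T$ and at every rational time in $(0,T)$. This uses only their separate laws. Fix such a realization, and suppose that $u(T,\cdot)=\tilde u(T,\cdot)$ on $\mathcal O$.

Let $(s,y)\in D(T,\mathcal O)$. Choose $x\in\mathcal O$ with $0<|y-x|<T-s$, and a rational $t\in(s,T)$ with $|(T-t)-(t-s)|<|y-x|$. The spheres $\{|z-x|=T-t\}$ and $\{|z-y|=t-s\}$ then have a common point $z$.

The section of $\Sigma(T,\mathcal O)$ at time $t$ is open and contains $z$. By Theorem 2.2, $u(t,\cdot)=\tilde u(t,\cdot)$ on a ball $\mathcal O'$ centred at $z$. Since $(s,y)\in\Sigma(t,\mathcal O')$, a second application of Theorem 2.2, at time $t$, gives both identities at $(s,y)$. $\square$

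**Proof of Theorem 2.2.** Objects associated with $\tilde u$ carry a tilde. Unless otherwise stated, $\chi$ is a test amplitude supported in $\mathcal O\times\mathbb S^{k-1}$. Since $v,\tilde v\in\mathcal B$ and $\varphi,\tilde\varphi$ are locally Lipschitz, the function $g=f-\tilde f$ belongs to $\mathcal B$.

*Step 1: the ray integrals agree.* The hypothesis gives $S[w;\chi]-S[\tilde w;\chi]=S[\tilde X^0-X^0;\chi]$. Take the inner product of both sides with the right-hand side. By (R3),

$$\|S[w;\chi]-S[\tilde w;\chi]\|_N\to0 . \tag{2.5}$$

The limits in (2.2) are thus the same for $u$ and $\tilde u$. As $\chi$ is arbitrary and $g$ is continuous,

$$\int_{-T}^Tg(T-|\tau|,x+\tau\omega')\,d\tau=0,\qquad x\in\mathcal O,\ \omega'\in\mathbb S^{k-1}. \tag{2.6}$$

*Step 2: localization along the rays.* We claim that

$$\|R[g;\psi\chi]\|_N\to0\qquad\text{for every }\psi=\psi(\tau)\in\mathcal C([-T,T];\mathbb C). \tag{2.7}$$

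Fix $\lambda\ge0$. Since $k\ge2$, for $|\xi|\ge\lambda\vee1$ we can choose, in a Borel way, a unit vector $\omega'=\omega'(\xi)$ with $\xi\cdot\omega'=|\xi|-\lambda$. It satisfies

$$\xi\cdot(\omega'-\omega)=-\lambda,\qquad |\omega'-\omega|^2=2\lambda/|\xi| .$$

Multiply (2.6) by $\chi(x,\omega)e^{-i\xi\cdot x}$, integrate in $x$, and use $x+\tau(\omega'-\omega)$ as the new variable. We obtain

$$\int_{-T}^T\!\int g(T-|\tau|,x+\tau\omega)\,e^{-i\lambda\tau}\chi\big(x-\tau(\omega'-\omega),\omega\big)e^{-i\xi\cdot x}\,dx\,d\tau=0 .$$

For $\xi\in\mathcal A_N$, the amplitude in this formula differs from $e^{-i\lambda\tau}\chi(x,\omega)$ by $O(N^{-1/2})$ in the norm $\|\cdot\|_\star$. By (2.1), the claim holds for $\psi(\tau)=e^{-i\lambda\tau}$.

These exponentials, for $\lambda\ge0$, span a dense subspace of $\mathcal C([-T,T];\mathbb C)$. Indeed, a measure on $[-T,T]$ annihilating them has an entire Fourier transform that vanishes on a half-line, so the measure is zero. Since (2.1) gives $\sup_N\|R[g;\psi\chi]\|_N\le C\|\psi\|_\infty$, the claim follows.

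*Step 3: linearization.* Take $a=\psi\chi$ with a real $\psi\in\mathcal C_c^\infty(0,T)$. Let $K$ be the ball associated with $a$ in Lemma 3.2, and set $\Theta=e^{\alpha t}\varphi'(u)$. Given $\varepsilon>0$, choose smooth real functions $\theta,\tilde\theta$ within $\varepsilon$ of $\Theta,\tilde\Theta$ on $[0,T]\times K$.

We have $f=e^{2\alpha t}\varphi(e^{-\alpha t}v)$. By the mean value theorem and uniform continuity,

$$\delta_{j,N}(f-\theta v)=\big(\Theta-\theta+o(1)\big)\,\delta_{j,N}v+O(1/N)$$

uniformly on $[0,T]\times K$. As $\gamma<1$, it follows that $\limsup_N[f-\theta v]_{N,K}\le\varepsilon\sup_N[v]_{N,K}$. The same holds with tildes. Lemma 3.2 and (2.7) then give

$$\limsup_N\|R[\theta v-\tilde\theta\tilde v;a]\|_N\le C\varepsilon,$$

with $C$ independent of $\varepsilon$, $\theta$ and $\tilde\theta$.

For a function $\theta$ of space and time, write $\theta^\flat(\tau,x,\omega)=\theta(T-\tau,x+\tau\omega)$. Then $a\theta^\flat$ and $a\tilde\theta^\flat$ are test amplitudes, and $R[\theta v-\tilde\theta\tilde v;a]=E+E^0$, where

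$$E=R[w;a\theta^\flat]-R[\tilde w;a\tilde\theta^\flat],\qquad E^0=R[X^0;a\theta^\flat]-R[\tilde X^0;a\tilde\theta^\flat].$$

By (R3), $\langle E,E^0\rangle_N\to0$. Therefore $\limsup_N\|E\|_N\le C\varepsilon$.

This bound and (2.5) allow us to compare the limits (2.3) and (2.4) for $(w,a\theta^\flat)$ with those for $(\tilde w,a\tilde\theta^\flat)$. Letting $\varepsilon\to0$, and omitting the arguments $(x,\omega)$, we find

$$\int\chi^2\psi(\tau)\big[\Theta^\flat A-\tilde\Theta^\flat\tilde A\big](\tau)\,d\tau\,dx\,d\omega=0,$$

$$\int\chi^2\psi(\tau)\psi(\tau')\big[\Theta^\flat(\tau)\Theta^\flat(\tau')A(\tau\vee\tau')-\tilde\Theta^\flat(\tau)\tilde\Theta^\flat(\tau')\tilde A(\tau\vee\tau')\big]\,d\tau\,d\tau'\,dx\,d\omega=0 .$$

Both brackets are continuous. Letting $\chi^2$ and $\psi$ approximate Dirac masses, we conclude that

$$\Theta^\flat A=\tilde\Theta^\flat\tilde A,\qquad (\Theta^\flat)^2A=(\tilde\Theta^\flat)^2\tilde A\qquad\text{on }V:=(0,T)\times\mathcal O\times\mathbb S^{k-1}. \tag{2.8}$$

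*Step 4: solving (2.8).* Where $\Theta^\flat A\neq0$, these identities imply $A=\tilde A$. We show that $A=0$ in the interior of $\{\Theta^\flat A=0\}$.

Otherwise, there is a non-empty connected open set $V'\subset V$ on which $A>0$ and $\varphi'(u^\flat)=0$. On $V'$, the continuous function $u^\flat$ takes countably many values, so it equals a constant $c$. Let $a\ge0$ be a non-zero test amplitude supported in $V'$. Then $R[v;a]=R[ce^{\alpha t};a]$, and $\|R[v;a]\|_N\to0$ by Lemma 3.2. Together with (R3), this yields

$$\|R[w;a]\|_N^2=\langle R[w;a],R[v;a]\rangle_N-\langle R[w;a],R[X^0;a]\rangle_N\to0 .$$

But the limit in (2.4) is strictly positive, a contradiction.

The same argument gives $\tilde A=0$ in the interior of $\{\tilde\Theta^\flat\tilde A=0\}$, which is the same set. Thus $A=\tilde A$ on a dense subset of $V$, and hence on $V$. Differentiating in $\tau$, we get

$$\varphi(u^\flat)=\tilde\varphi(\tilde u^\flat)\quad\text{on }V. \tag{2.9}$$

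Where $A>0$, (2.8) also gives $\varphi'(u^\flat)=\tilde\varphi'(\tilde u^\flat)$. Where $A=0$, both sides of (2.9) vanish, and so do both derivatives, because $\varphi,\tilde\varphi\ge0$. The two derivatives therefore agree on $V$.

By Lemma 3.4, $u^\flat-\tilde u^\flat$ does not depend on $\tau$. It vanishes at $\tau=0$ by hypothesis. By continuity, this proves the theorem. $\square$

We now prepare the proof of Theorem 2.1. For an amplitude $q$ and $t\le T$, set

$$I_t[q](\xi)=\frac1{2i|\xi|}\int_0^t\!\!\int q(T-s,y,\xi)e^{-i\xi\cdot y}Z(s,y)\,M(ds,dy),\qquad I[q]=I_T[q].$$

We regard $I_t[q]$ as a martingale with values in $L^2(\mathcal A_N)$. The next proposition is a law of large numbers for its norm.

**Proposition 2.3.** *Fix a ball $K$. There are $C,\delta>0$ such that, for all amplitudes $q,q'$ supported in $K$ with $\|q\|_\star,\|q'\|_\star\le1$, and all deterministic $F\in L^2(\mathcal A_N)$,*

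$$\mathbb E\|I[q]\|_N^2\le C,\qquad \mathbb E|\langle I[q],F\rangle_N|\le CN^{\gamma-1}\|F\|_N, \tag{2.10}$$

$$\mathbb E\big|\langle I[q],I[q']\rangle_N-Q_N(q,q')\big|\le CN^{-\delta}, \tag{2.11}$$

*where*

$$Q_N(q,q')=\frac{c_\beta}4N^{2\gamma}\int_{\mathcal A_N}d\xi\,|\xi|^{\beta-k-2}\int_0^T\!\!\int (q\,\overline{q'})(r,y,\xi)f(T-r,y)\,dy\,dr .$$

*The constants can be chosen uniformly for $T$ in a bounded interval.*

**Proof.** Let $\chi_0\in\mathcal C_c^\infty(\mathbb R^k)$ be equal to one on $K$. Let $\Xi$ be the sum of the Hölder norms of $Z$ and $B$ on $[0,T]\times K'$, where $K'$ is a ball containing the support of $\chi_0$. By Lemma 3.1, $\Xi$ has moments of all orders if the Hölder exponent $\delta$ is small enough. We take $\delta\le1-\gamma$.

By (1.2), the bracket of $I[q]$ and $I[q']$ for the inner product $\langle\cdot,\cdot\rangle_N$ equals

$$\frac{c_\beta N^{2\gamma}}{4(2\pi)^k}\int_0^Tds\int_{\mathcal A_N}\frac{d\xi}{|\xi|^2}\int\mathcal F(qZ)(\zeta)\,\overline{\mathcal F(q'Z)(\zeta)}\,|\zeta-\xi|^{\beta-k}\,d\zeta, \tag{2.12}$$

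where $qZ$ means $y\mapsto q(T-s,y,\xi)Z(s,y)$. Since $Z^2=f$, replacing $|\zeta-\xi|$ by $|\xi|$ turns (2.12) into $Q_N(q,q')$, by Plancherel's theorem.

To bound the error, we use (3.2). Uniformly in $\xi$, both Fourier transforms are bounded by

$$\Psi_s(\zeta)=C\int(1+|\eta|)^{-5}\,|\mathcal F(\chi_0Z(s))(\zeta-\eta)|\,d\eta .$$

A compactly supported $\delta$-Hölder function belongs to $W^{\delta/2,2}$. Hence Young's inequality gives $\int\Psi_s^2(\zeta)(1+|\zeta|)^\delta d\zeta\le C\Xi^2$. Moreover, since $2\gamma-2=-\beta$,

$$N^{2\gamma-2}\int_{\mathcal A_N}\big||\zeta-\xi|^{\beta-k}-|\xi|^{\beta-k}\big|\,d\xi\le C\min(1,|\zeta|/N).$$

For $|\zeta|\le N/2$, this follows from the mean value theorem. For larger $\zeta$, we integrate the two terms separately.

Thus (2.12) differs from $Q_N(q,q')$ by at most $C\Xi^2N^{-\delta}$. As $|Q_N|\le C\Xi^2$, the first estimate in (2.10) follows.

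Next, let $F_s$ be a continuous adapted process with values in $L^2(\mathcal A_N)$. The local martingale $\int_0^t\langle dI_s[q],F_s\rangle_N$ is the stochastic integral of $Z(s,y)U_s(y)$ with respect to $M$, where

$$U_s(y)=N^{2\gamma}\int_{\mathcal A_N}\frac{q(T-s,y,\xi)}{2i|\xi|}e^{-i\xi\cdot y}\,\overline{F_s(\xi)}\,d\xi .$$

The dual form of (3.3) gives $\|U_s\|_{L^2}\le CN^{\gamma-1}\|F_s\|_N$. Since $U_s$ is supported in $K$ and $|y|^{-\beta}$ is locally integrable, $\|Z(s)U_s\|_{\mathcal H}\le C\Xi\|U_s\|_{L^2}$. By Burkholder's inequality,

$$\mathbb E\Big|\int_0^T\langle dI_s[q],F_s\rangle_N\Big|\le CN^{\gamma-1}\,\mathbb E\Big(\Xi\sup_{s\le T}\|F_s\|_N\Big). \tag{2.13}$$

Taking $F_s=F$ proves the second estimate in (2.10).

Finally, by Itô's formula, $\langle I[q],I[q']\rangle_N$ is the sum of (2.12) and two stochastic integrals. One is that in (2.13) with $F_s=I_s[q']$. The other is the conjugate of the same integral with $q$ and $q'$ exchanged. The inequalities of Schwarz and Doob, together with (2.10), bound each of them by $CN^{\gamma-1}$ in $L^1(\Omega)$. This proves (2.11). $\square$

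**Proof of Theorem 2.1.** We first express $S[w;\chi]$ and $R[w;a]$ as stochastic integrals. By (1.3) and the stochastic Fubini theorem, for $\psi\in\mathcal C_c^\infty(\mathbb R^k)$,

$$\int w(t,y)\psi(y)\,dy=\int_0^t\!\!\int[G(t-s)\star\psi](y)\,\big(Z(s,y)M(ds,dy)+B(s,y)\,ds\,dy\big). \tag{2.14}$$

We claim that, for test amplitudes, each of the two transforms has the form $I[q]+J[q]$. Here $J[q]$ is defined as $I[q]$ with $ZM(ds,dy)$ replaced by $B\,ds\,dy$, and

$$q(r,y,\xi)=e^{ir|\xi|}q^+(r,y,\omega)+e^{-ir|\xi|}q^-(r,y,\omega)+|\xi|^{-1}q^0(r,y,\xi), \tag{2.15}$$

with deterministic amplitudes $q^\pm$ and $q^0$.

For $S[w;\chi]$, this follows directly from (2.14) and Lemma 3.3, with

$$q^+=\chi(y-r\omega,\omega),\qquad q^-=-\chi(y+r\omega,\omega). \tag{2.16}$$

For $R[w;a]$, we apply (2.14) at time $T-\tau$ to $\psi(y)=e^{i\tau|\xi|}a(\tau,y-\tau\omega,\omega)e^{-i\xi\cdot y}$, and integrate in $\tau$. At $s=T-r$, the two main terms of Lemma 3.3 contribute

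$$e^{ir|\xi|}\int_0^ra(\tau,y-r\omega,\omega)\,d\tau-\int_0^re^{i(2\tau-r)|\xi|}a\big(\tau,y+(r-2\tau)\omega,\omega\big)\,d\tau .$$

An integration by parts in $\tau$ shows that the second integral is $O(|\xi|^{-1})$, with all its derivatives in $y$. Hence (2.15) holds with

$$q^+=\int_0^ra(\tau,y-r\omega,\omega)\,d\tau,\qquad q^-=0. \tag{2.17}$$

The drift is negligible: by (3.3), $\|J[q]\|_N\le CN^{\gamma-1}\Xi$, with $\Xi$ as in the preceding proof.

We now compute $Q_N(q,q')$ in polar coordinates, for $q$ and $q'$ of the form (2.15). The terms containing $q^0$ or $q'^0$ are $O(\Xi^2/N)$. The products of a $+$ term and a $-$ term contain the factor

$$N^{2\gamma}\int_N^{2N}\rho^{\beta-3}e^{\pm2ir\rho}\,d\rho=O\big(\min(1,(Nr)^{-1})\big),$$

so they are $O(\Xi^2N^{-1/2})$ after integration in $r$. The remaining terms add up to

$$Q(q,q')=\kappa\int_{\mathbb S^{k-1}}\!\int_0^T\!\!\int(q^+q'^++q^-q'^-)(r,y,\omega)\,f(T-r,y)\,dy\,dr\,d\omega .$$

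By Proposition 2.3, after decreasing $\delta$ if necessary,

$$\mathbb E\big|\langle I[q]+J[q],I[q']+J[q']\rangle_N-Q(q,q')\big|\le CN^{-\delta}. \tag{2.18}$$

These errors are summable over dyadic $N$, so the convergence is almost sure. Substituting (2.16) and (2.17) in $Q$, and setting $x=y\mp r\omega$, gives the limits (2.2)–(2.4) for fixed test amplitudes.

Similarly, $S[X;\chi']$ and $R[X;a']$ are deterministic, and bounded in $\|\cdot\|_N$ by (2.1). The second estimate in (2.10) and the bound on $J[q]$ give the limits in (R3), almost surely for fixed test amplitudes.

It remains to prove (R1). Fix $\chi\in\mathcal C_c^\infty(\mathbb R^k)$ and set $c_N(t)=\|\mathcal F(\chi w(t))\|_N^2$. We apply (2.18) with $t\in(0,T]$ in place of $T$. Uniformly in $t$, it gives $\mathbb E|c_N(t)-c(t)|\le CN^{-\delta}$, where $0\le c(t)\le C\Xi^2$. Consequently, almost surely,

$$\sup_Nc_N(T)+\sup_N\int_0^Tc_N(t)\,dt<\infty .$$

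By Plancherel's theorem,

$$N^{2\gamma}\|\delta_{j,N}(\chi w)(t)\|_{L^2}^2\le CN^{2\gamma-2}\|\chi w(t)\|_{L^2}^2+C\sum_{N'}\min\Big(1,\frac{N'}N\Big)^2\Big(\frac N{N'}\Big)^{2\gamma}c_{N'}(t).$$

The sum of the coefficients of the $c_{N'}(t)$ is bounded in $N$, since $0<\gamma<1$. Using a sequence of cut-off functions $\chi$, we obtain $w\in\mathcal B$ almost surely. As observed after the definition of regularity, (R2) and (R3) then hold for all test amplitudes simultaneously. $\square$

**Proof of Corollary 1.2.** Write $D=D(T,\mathcal O)$ and $Y=u(T,\cdot)|_{\mathcal O}$.

(a) Take two copies of $u$ that have the same snapshot $Y$ and are conditionally independent given $Y$. By Theorem 1.1, they agree on $D$ almost surely. The conditional law of $u|_D$ given $Y$ is therefore a Dirac mass, and $u|_D$ is measurable with respect to $Y$. The converse follows from continuity.

The Picard iterates of (1.3) at a point of $D$ involve only the noise in $D$. Hence $u|_D$ is measurable with respect to that noise.

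Conversely, suppose that $\sigma$ does not vanish, and let $\psi\in\mathcal C_c^\infty(D)$. The weak form of (1.3) reads

$$\iint\psi Z\,dM=\iint\big(v\,(\partial_t^2-\Delta)\psi-B\psi\big)\,ds\,dy,$$

so this random variable is a function of $u|_D$.

Set $Z_\varepsilon=Z/(Z^2+\varepsilon)$, a bounded continuous adapted field. Using a partition of unity, write $\psi=\sum_l\psi_l$ with $\psi_l$ of small support. Choose $(t_l,y_l)\in D$ close to that support and earlier than all its points. As the mesh tends to zero,

$$\sum_lZ_\varepsilon(t_l,y_l)\iint\psi_lZ\,dM\longrightarrow\iint\psi\frac{Z^2}{Z^2+\varepsilon}\,dM\qquad\text{in }L^2(\Omega).$$

The right-hand side tends to $M(\psi)$ as $\varepsilon\to0$. Both limits follow from the isometry and dominated convergence. Thus $M(\psi)$ is measurable with respect to $u|_D$.

(b) Suppose that the two laws are not singular. Then the snapshots can be coupled so as to coincide with positive probability. We extend this to a coupling of $u$ and $\tilde u$ using regular conditional distributions. By Theorem 1.1, $v=\tilde v$ on $D$ with positive probability.

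Let $\psi$ be smooth, with compact support in $\{y:d(y,\mathcal O)<T\}$. By (2.14), $\int w(t)\psi$ and $\int\tilde w(t)\psi$ are $O(t^{3/2})$ in $L^2(\Omega)$ as $t\to0$. The smooth deterministic function $t\mapsto\int(X^0-\tilde X^0)(t)\psi$ is therefore $o(t)$. Its value and its derivative at zero vanish, so the two initial conditions agree on $\psi$. This contradicts the hypothesis.

(c) Let $V$ be an open neighbourhood of $\partial U$, and let $(s,y)\in U$. The line through $(s,y)$ parallel to the time axis meets $\partial U$ at some time $T>s$. Hence $\{T\}\times\mathcal O\subset V$ for a ball $\mathcal O$ centred at $y$, and $(s,y)\in D(T,\mathcal O)$. By (a), $u(s,y)$ is measurable with respect to $u|_V$.

Since $V$ is arbitrary and $u$ is continuous, $u|_{\overline U}$ is $\mathcal G(\partial U)$-measurable. It is then conditionally independent of $u|_{U^c}$ given $\mathcal G(\partial U)$. $\square$

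**Remark 2.4.** Theorem 1.1 fails for additive noise. Take $\sigma=1$, $b=0$, $\alpha=0$, and two distinct initial conditions whose difference is smooth with compact support. Let $\vartheta(t)$ be smooth, equal to $0$ near $0$ and to $1$ near $T$. Then

$$h=(\partial_t^2-\Delta)\big(\vartheta(\tilde X^0-X^0)\big)$$

is smooth and compactly supported in $(0,T)\times\mathbb R^k$, so it is a Cameron–Martin shift of the noise. Adding $h$ to $\dot M$ changes $u(T,\cdot)$ into $\tilde u(T,\cdot)$. The two laws are thus equivalent. Among real-analytic Lipschitz coefficients $\sigma$, the theorem therefore holds exactly for the non-constant ones.

**Remark 2.5.** Singularity persists when the dynamics is strongly contracting. Take $b(u)=-\alpha^2u$, so that $B=0$. Consider two solutions with the same $\sigma$, the same noise, and distinct smooth compactly supported initial conditions. By (1.3), $m(t)=\sup_x\mathbb E|u(t,x)-\tilde u(t,x)|^2$ satisfies

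$$m(t)\le C(1+t)^2e^{-2\alpha t}+C'\int_0^te^{-2\alpha(t-s)}(t-s)^{2-\beta}m(s)\,ds,$$

where $C'$ depends only on $k$, $\beta$ and the Lipschitz constant of $\sigma$. If $C'\int_0^\infty e^{-\alpha s}s^{2-\beta}ds<1$, then $m(t)=O(e^{-\alpha t})$. The two solutions approach each other exponentially fast, yet their laws are mutually singular at every time.

## 3. Auxiliary results

We prove here the four lemmas used above. The first is essentially known, with a better exponent (see [7] for $k=3$). We include a short proof that covers the damping and our class of initial conditions.

**Lemma 3.1.** *Assume* (h2), *and let $\sigma$ and $b$ be Lipschitz continuous. Equation* (1.3) *has a unique solution with locally bounded second moments, and this solution has a continuous version. For every $T>0$ and every ball $K$, there is $\delta>0$ such that the $\delta$-Hölder norms of $v$, $Z$ and $B$ on $[0,T]\times K$ have moments of all orders.*

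**Proof.** By finite speed of propagation, we may modify $X^0$ outside a compact set, and assume it bounded and Hölder continuous on $[0,T]\times\mathbb R^k$. The fields $Z$ and $B$ are Lipschitz functions of $v$ with linear growth, uniformly for $s\le T$. The Picard scheme of [5, 6] therefore gives a unique solution, with $\sup_{t\le T,x}\|v(t,x)\|_p<\infty$ for all $p$. Here $\|\cdot\|_p$ is the $L^p(\Omega)$ norm.

Let $\nu$ be the uniform probability on $\mathbb S^2$ if $k=3$, and its projection on $\mathbb R^2$ if $k=2$. Then $G(\tau)$ is $\tau$ times the image of $\nu$ under $z\mapsto\tau z$. For $0<\ell<2$, the $\ell$-energy of $\nu$ is finite and the kernel $|y|^{-\ell}$ is positive definite. By Schwarz's inequality,

$$\iint|x+\tau z-x'-\tau'z'|^{-\ell}\,\nu(dz)\nu(dz')\le C(\tau\tau')^{-\ell/2}. \tag{3.1}$$

Let $t\le t'$ and $|t-t'|+|x-x'|\le h\le1$. For $s<t$, put $\tau=t-s$, $\tau'=t'-s$, $y=x+\tau z$ and $y'=x'+\tau'z$, so that $|y-y'|\le h$. The difference of the stochastic integrands at $(t,x)$ and $(t',x')$ is the measure

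$$\tau\!\int\! Z(s,y)(\delta_y-\delta_{y'})\,\nu(dz)+\tau\!\int\!\big(Z(s,y)-Z(s,y')\big)\delta_{y'}\,\nu(dz)+(\tau-\tau')\!\int\! Z(s,y')\delta_{y'}\,\nu(dz).$$

Fix $0<\varepsilon<\min(1,2-\beta)$, and set $m(s)=\sup_{|y-y'|\le h}\|v(s,y)-v(s,y')\|_p^2$. We use Minkowski's inequality, (3.1), and the bound

$$\big||y|^{-\beta}-|y'|^{-\beta}\big|\le C|y-y'|^\varepsilon\big(|y|^{-\beta-\varepsilon}+|y'|^{-\beta-\varepsilon}\big).$$

They show that the squared $L^p(\Omega;\mathcal H)$ norms of the three measures are at most $Ch^\varepsilon$, $Cm(s)$ and $Ch^{2-\beta}$, respectively. For $t<s<t'$, only one integrand is present, and its squared norm is at most $Ch^{2-\beta}$. At time $s$, the difference of the drift integrands has squared $L^p$ norm at most $C(h^2+m(s))$.

Decreasing $\varepsilon$ to accommodate $X^0$, we obtain from Burkholder's inequality

$$\|v(t,x)-v(t',x')\|_p^2\le Ch^\varepsilon+C\int_0^tm(s)\,ds .$$

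Taking $t'=t$ and applying Gronwall's lemma gives $m\le Ch^\varepsilon$. The left-hand side is then at most $Ch^\varepsilon$ in general. Since $\varepsilon$ does not depend on $p$, Kolmogorov's criterion completes the proof. $\square$

**Lemma 3.2.** *Let $K_0$ be a ball, and let $\chi$ be an amplitude supported in $K_0$. For $g\in L^2(\mathbb R^k)$ and all $\zeta,\xi$,*

$$|\mathcal F(g\chi(\cdot,\xi))(\zeta)|\le C\|\chi(\cdot,\xi)\|_{\mathcal C^5}\int(1+|\eta|)^{-5}|\mathcal Fg(\zeta-\eta)|\,d\eta, \tag{3.2}$$

$$\int_{|\xi|\ge1}\Big|\int g(y)\chi(y,\xi)e^{-i\xi\cdot y}dy\Big|^2d\xi\le C\sup_\xi\|\chi(\cdot,\xi)\|_{\mathcal C^5}^2\,\|g\|_{L^2(K_0)}^2 . \tag{3.3}$$

*Moreover, there are a ball $K$ and a constant $C$, depending only on $K_0$ and $T$, such that for every continuous $g$ on $[0,T]\times\mathbb R^k$ and all amplitudes supported in $K_0$,*

$$\|S[g;\chi]\|_N\le C\|\chi\|_\star\Big([g]'_{N,K}+N^{\gamma-1}\sup_{[0,T]\times K}|g|\Big),$$

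$$\|R[g;a]\|_N\le C\|a\|_\star\Big([g]_{N,K}+N^{\gamma-1}\sup_{[0,T]\times K}|g|\Big).$$

**Proof.** The Fourier transform of $\chi(\cdot,\xi)$ is bounded by $C\|\chi(\cdot,\xi)\|_{\mathcal C^5}(1+|\eta|)^{-5}$, which gives (3.2). To obtain (3.3), replace $g$ by $g1_{K_0}$, take $\zeta=\xi$, and apply the inequality of Young and the theorem of Plancherel.

Let $h=e_j/N$. A change of variable yields

$$(e^{i\xi\cdot h}-1)S[g;\chi]=S[\delta_{j,N}g;\chi]-e^{i\xi\cdot h}S[g;\chi(\cdot-h)-\chi].$$

The last amplitude has $\mathcal C^5$ norm at most $C\|\chi\|_\star/N$. Also, $\max_j|e^{i\xi_j/N}-1|\ge c>0$ on $\mathcal A_N$. The bound on $S[g;\chi]$ now follows from (3.3).

For fixed $\tau$, the inner integral in $R[g;a]$ equals

$$\int g(T-|\tau|,y)\,e^{i\tau|\xi|}a(\tau,y-\tau\omega,\xi)e^{-i\xi\cdot y}\,dy .$$

This is a transform of the preceding type, with an amplitude supported within distance $T$ of $K_0$. We apply the bound just proved and integrate in $\tau$. $\square$

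**Lemma 3.3.** *Let $\chi\in\mathcal C_c^\infty(\mathbb R^k)$, $0\le t\le T$ and $|\xi|\ge1$. Then*

$$[G(t)\star(\chi e^{-i\xi\cdot})](y)=\frac{e^{-i\xi\cdot y}}{2i|\xi|}\Big(e^{it|\xi|}\chi(y-t\omega)-e^{-it|\xi|}\chi(y+t\omega)+\frac{\chi^0(t,y,\xi)}{|\xi|}\Big).$$

*The function $\chi^0$ is supported within distance $T$ of the support of $\chi$. Each of its derivatives in $y$ is bounded, uniformly in $t$ and $\xi$, in terms of the size of that support and finitely many derivatives of $\chi$.*

**Proof.** The left-hand side equals

$$\frac{e^{-i\xi\cdot y}}{(2\pi)^k}\int\mathcal F\chi(\eta)\,e^{i\eta\cdot y}\,\frac{\sin(t|\xi-\eta|)}{|\xi-\eta|}\,d\eta .$$

We have

$$\Big|\frac{\sin(t|\xi-\eta|)}{|\xi-\eta|}-\frac{\sin\big(t(|\xi|-\omega\cdot\eta)\big)}{|\xi|}\Big|\le C\,\frac{1+|\eta|^2}{|\xi|^2}.$$

For $|\eta|\le|\xi|/2$, this follows from $|\xi-\eta|=|\xi|-\omega\cdot\eta+O(|\eta|^2/|\xi|)$. For larger $\eta$, both terms on the left are bounded by $T+1$.

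The second sine produces the two main terms. The rapid decay of $\mathcal F\chi$ gives the bounds on $\chi^0$. The statement on the support holds because $G(t)$ is supported in $\{|y|\le t\}$. $\square$

**Lemma 3.4.** *Let $\varphi,\tilde\varphi\in\mathcal C^1(\mathbb R)$ have at most countably many critical points. Let $z$ and $\tilde z$ be continuous real functions on an interval, such that $\varphi(z)=\tilde\varphi(\tilde z)$ and $\varphi'(z)=\tilde\varphi'(\tilde z)$. Then $z-\tilde z$ is constant.*

**Proof.** Suppose that $\varphi'(z(\tau_0))\ne0$. Let $h$ and $\tilde h$ be the local inverses of $\varphi$ and $\tilde\varphi$ near $z(\tau_0)$ and $\tilde z(\tau_0)$. On a small interval $L$ around $\tau_0$, we have $z=h(p)$ and $\tilde z=\tilde h(p)$, where $p=\varphi(z)$. Moreover,

$$h'(p)=\frac1{\varphi'(z)}=\frac1{\tilde\varphi'(\tilde z)}=\tilde h'(p).$$

Thus $h-\tilde h$ is constant on the interval $p(L)$, and $z-\tilde z$ is constant on $L$.

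It follows that $z-\tilde z$ takes at most countably many values on the open set $\{\varphi'(z)\ne0\}$. On the complement, $z$ and $\tilde z$ are critical points of $\varphi$ and $\tilde\varphi$, so the same is true there. A continuous function on an interval with countable range is constant. $\square$
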